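\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[An inertial form with exponential tracking]
{An inertial form with exponential tracking for the 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional Navier-Stokes equations (NSE), with any viscosity and any time-independent force, are shown to be asymptotically equivalent to a finite system of ordinary differential equations. For every rate $\gamma>0$ there are a dissipative, globally Lipschitz equation $dq/dt=F(q)$ in $\bR^n$ and a Lipschitz map $\Phi$ from $\bR^n$ into the phase space with the following property. Every solution of the NSE, on the global attractor or not, differs by $O(e^{-\gamma t})$ from the image under $\Phi$ of a single solution of the ODE. Conversely, the image of every solution of the ODE differs by $O(e^{-\gamma t})$ from a solution of the NSE. No spectral gap is required, and no invariant manifold is constructed. For large Grashof number $G$ the dimension is $O(\gamma+G^{2/3}(\log G)^{1/3})$ in the periodic case, which is optimal in $\gamma$ and, up to the logarithm, in $G$. With no-slip boundary conditions it is $O(\gamma+G)$.
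\end{abstract}
\maketitle

\section{Introduction}

Foias and Prodi \cite{FP} proved that finitely many Fourier modes determine the behavior, as $t\to\infty$, of a solution of the two-dimensional Navier-Stokes equations (NSE). In the periodic case $O(G)$ modes suffice, where $G$ is the Grashof number \cite{JT}. These results do not supply a closed evolution equation for finitely many variables. Foias, Jolly, Kravchenko and Titi \cite{FJKT,FJKT2} found a substitute, the {\it determining form}. It is an ordinary differential equation with a Lipschitz vector field, from which the solutions on the global attractor $\cA$ can be recovered. Its phase space consists of trajectories and is infinite-dimensional.

The model for such a reduction is the {\it inertial form}, obtained by restricting an equation to an inertial manifold \cite{FST}. It is a Lipschitz ODE in $\bR^n$, and it describes more than the attractor: {\it every} solution of the partial differential equation converges exponentially to the lift of one solution of the ODE. This property is called {\it exponential tracking} \cite{FSTi}. Inertial manifolds for the NSE on the sphere were recently constructed by Ingimarson, Kukavica and Xu \cite{IKX}. Their proof uses the large gaps in the spectrum of the spherical Laplacian, which the torus does not have.

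Without spectral gaps, most of the effort has gone into the dynamics on $\cA$. Eden, Foias, Nicolaenko and Temam \cite{EFNT} reproduce it by a finite system whose solutions need not be unique. Uniqueness is obtained in \cite{PRS} under hypotheses that have not been verified for the NSE, and the discrete-time problem is treated in \cite{RS}. Romanov \cite{Ro} gives criteria for a bi-Lipschitz conjugacy with a Lipschitz ODE; such a conjugacy can fail for semilinear parabolic equations \cite{EKZ}. For solutions off the attractor less is available. Exponential attractors \cite{EFNT} attract them at an exponential rate, but only as sets. Langa and Robinson \cite{LR} follow a given solution by jumping infinitely often from one trajectory to another, and obtain tracking by a single trajectory only under an additional hypothesis.

We show that exponential tracking by a finite-dimensional Lipschitz ODE holds for every force. Given $\gamma>0$, we construct in Section \ref{formsec} a dissipative equation $dq/dt=F(q)$ in $\bR^n$ and a map $\Phi$ from $\bR^n$ into the space of finite enstrophy flows. Both $F$ and $\Phi$ are globally Lipschitz, and the relation
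\begin{equation}\label{intro}
\|u(t)-\Phi(q(t))\|=O(e^{-\gamma t})
\end{equation}
assigns to each solution $u$ of the NSE a solution $q$ of the ODE, and to each solution $q$ a solution $u$ (Theorem \ref{main}). In particular the $\omega$-limit sets and the long-time statistics of the NSE are exactly the images of those of the ODE. We call this ODE an inertial form, although it is not the restriction of the NSE to a manifold. For moderate $\gamma$ its dimension has the order of the Constantin-Foias-Temam bound \cite{CFT} for the dimension of $\cA$. Lower bounds for $n$ are given in Section \ref{lowersec}, and no-slip boundary conditions are treated in Section \ref{noslipsec}.

This does not settle the existence of an inertial manifold on the torus. The map $\Phi$ is not injective, and the coordinates of $q$ are not Fourier modes. The theorem is an existence statement, not a numerical scheme; see Remark \ref{limits}.

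The proof has two main steps. In Section \ref{trajsec} each solution is replaced by an exponentially close curve that is specified by a bounded number of choices per unit time. As in \cite{FJKT}, we then regard trajectories as points and the evolution as translation. The gain is that our space of trajectories has finite fractal dimension. In Section \ref{fieldsec} we realize translation on this space, together with a rotation of two auxiliary angles, by a Lipschitz vector field. For each of a lacunary sequence of scales, a snapshot of the state is created with negligible amplitude, amplified, held, and damped again. Amplification and damping take place at bounded rates, and the errors made at one scale are controlled by the snapshots at finer scales.

Several ingredients are borrowed. The successive coverings come from the theory of exponential attractors \cite{EFNT}. Summing scales along residue classes is the device of Assouad \cite{As}. The random construction in Lemma \ref{seplem} is in the spirit of \cite{HK} and uses the exponential shifts of \cite{MPX}. The use of an aperiodic factor to cut orbits into long segments is familiar from mean dimension theory \cite{Lin}.

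\section{Preliminaries on the Navier-Stokes equations}\label{prelimsec}

We choose units in which the viscosity is $1$ and the periodic domain is $[0,2\pi]^2$. Let $H$ be the space of square integrable, divergence-free vector fields with zero mean, with norm $|\cdot|$. Let $A$ be the Stokes operator, and let $V=D(A^{1/2})$, with norm $\|u\|=|A^{1/2}u|$. The NSE read
\begin{equation}\label{NSE}
\frac{du}{dt}+Au+B(u,u)=f\;,
\end{equation}
where $B(u,v)$ is the Leray projection of $(u\cdot\nabla)v$ and $f\in H$ does not depend on time. The Grashof number is $G=|f|$, and we set
\begin{equation}\label{Ddef}
\bar G=e+G\;,\qquad D=\bar G^{2/3}(\log\bar G)^{1/3}\;.
\end{equation}
The letter $c$ denotes positive absolute constants. The letter $C$ denotes constants that may depend on the data, such as $f$ and $\gamma$.

The following facts can be found in \cite{CF,T}. The solution operators $S(t)$ form a semigroup with a global attractor $\cA$, which is the union of the bounded complete trajectories. Each $S(t)$ is injective, and there is at least one steady state, which we denote by $\bar u$. The inequality $\frac{d}{dt}\|u\|^2+|Au|^2\le G^2$ shows that the ball $\cB_0=\{\|u\|\le\bar G\}$ is positively invariant and that
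\begin{equation}\label{intAu}
\int_0^1|AS(t)u_0|^2\,dt\le2\bar G^2\;,\qquad u_0\in\cB_0\;.
\end{equation}
For $t\ge1$ the solutions issuing from a bounded subset of $H$ are uniformly bounded in $V$, and they enter $\cB_0$ in a uniform time.

Let $\cB$ be the closure in $V$ of $S(1)\cB_0$. It is bounded in $D(A)$, compact in $V$, positively invariant and absorbing, and $\cA\subset\cB\subset\cB_0$. Analyticity in time and Gronwall's lemma give, for $u,v\in\cB$ and $t,t'\ge0$,
\begin{equation}\label{lip}
\|S(t)u-S(t')u\|\le C|t-t'|\;,\qquad \|S(t)u-S(t)v\|\le e^{Ct}\|u-v\|\;.
\end{equation}
Finally, $S(1):V\to V$ is continuously differentiable \cite[Section 3.4]{He}, and hence uniformly differentiable on $\cB$. Its derivative is the (compact) solution operator of the linearized equation.

\section{Specific preliminaries}

\subsection{A covering property}
We need the volume estimate of \cite{CFT} on all of $\cB$, so we include its derivation. Fix $u_0\in\cB$, and let $u(t)=S(t)u_0$ and $\omega=\operatorname{curl}u$. The curl maps $V$ isometrically onto the mean zero functions in $L^2$. In terms of vorticity the linearized operator is
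$$
\phi\mapsto\Delta\phi-u\cdot\nabla\phi-v\cdot\nabla\omega\;,
$$
where $v\in V$ has vorticity $\phi$.

Let $\phi_1,\dots,\phi_m\in H^1$ have zero mean and be orthonormal in $L^2$, with velocities $v_i$. Put $T=\sum|\nabla\phi_i|^2$, so that $T\ge cm^2$. Split the Fourier series of $v_i$ at $|k|=\sqrt T$. Bessel's inequality for the low modes and the Cauchy-Schwarz inequality for the high modes give
$$
\sum_i|v_i(x)|^2\le c\sum_{0<|k|\le\sqrt T}|k|^{-2}+cT\sum_{|k|>\sqrt T}|k|^{-4}\le c\log(e+T)\;.
$$
With $y=|\nabla\omega|=|Au|$, the trace of the linearized operator on the span of the $\phi_i$ is therefore at most
$$
-T+c\,y\,\big(m\log(e+T)\big)^{1/2}\le-T+c\,y\,T^{1/4}\big(\log(e+T)\big)^{1/2}\;.
$$
If the last term exceeds $T/2$, then $\log(e+T)\le c\log(e+y)$. So by Young's inequality the trace is in any case at most
$$
-\frac T2+c\,y^{4/3}\big(\log(e+y)\big)^{2/3}\le-c_1m^2+cD^2\Big(1+\frac{y^2}{\bar G^2}\Big)\;.
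$$
Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of the derivative of $S(1)$ at $u_0$. Liouville's formula \cite[Chapter V]{T} and \eqref{intAu} yield absolute constants $c_1,c_2>0$ with
\begin{equation}\label{volume}
\mu_1\cdots\mu_m\le\exp(-c_1m^2+c_2D^2)\;,\qquad m\ge1\;.
\end{equation}

\begin{lemma}\label{coverlem}
Let $\gamma\ge D$. There exist $1\le d\le c\gamma$ and $\varepsilon_0>0$ with the following property. If $U\subset\cB$ and $\diam U\le\varepsilon\le\varepsilon_0$, then $S(1)U$ is covered by at most $e^{d\gamma}$ sets of diameter at most $e^{-\gamma}\varepsilon$.
\end{lemma}

\begin{proof}
Take $u_0\in U$ and put $r=e^{-\gamma}/8$. Let $m$ be the number of singular values greater than $r$. By \eqref{volume} we have $c_1m^2\le(\gamma+3)m+c_2\gamma^2$, so $m\le c\gamma$. Comparing volumes, we see that an $r$-separated subset of the ellipsoid with semi-axes $\mu_1,\dots,\mu_m$ has at most
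$$
(3/r)^m\mu_1\cdots\mu_m\le e^{c\gamma^2}
$$
points. Hence this many balls of radius $2r$ cover the image of the unit ball under the derivative. If $\varepsilon_0$ is small, then $S(1)$ differs on $U$ from its linearization at $u_0$ by at most $r\varepsilon$. Thus $S(1)U$ is covered by $e^{c\gamma^2}$ balls of radius $3r\varepsilon$.
\end{proof}

\subsection{Separating points at one scale}
For a compact metric space $Y$, let $N(Y,\varepsilon)$ be the least size of an $\varepsilon$-net. We give $\bR^m$ the maximum norm. It matters in the next lemma that $m$ is linear in the dimension of $Y$.

\begin{lemma}\label{seplem}
Let $(Y,\varrho)$ be a compact metric space with $N(Y,\varepsilon)\le C\varepsilon^{-d'}$ for $\varepsilon\le1$, and let $m>28d'$ be an integer. For every sufficiently large $L$ there is a map $g:Y\to[-1,1]^m$, with Lipschitz constant at most $16e^{7L}$, such that
$$
\varrho(z,z')\ge e^{-7L}\quad\Longrightarrow\quad|g(z)-g(z')|\ge e^{-L}\;.
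$$
\end{lemma}

\begin{proof}
Let $\varepsilon=e^{-7L}$ and $R=L^2$. To the points $a$ of a minimal $\varepsilon/16$-net attach independent exponential random variables $\xi_a$ of mean one, and set
$$
\psi(z)=\max_a\Big(\xi_a-\frac{16R}{\varepsilon}\varrho(z,a)\Big)\;.
$$
Let $\psi^0(z)$ be the same maximum taken only over those $a$ with $\varrho(z,a)<\varepsilon/4$. Suppose that all $\xi_a\le R$. The net point nearest to $z$ contributes at least $-R$, while the discarded points contribute at most $-3R$. Hence $\psi=\psi^0$ and $|\psi|\le R$.

A shifted exponential variable with distribution function $P_a$ has density at most $1-P_a$. The density of $\psi^0(z)$ is therefore at most $\sum_a(1-P_a)\prod_{a'\ne a}P_{a'}$. This is a sum of probabilities of disjoint events, so it is at most $1$. If $\varrho(z,z')\ge\varepsilon/2$, then $\psi^0(z)$ and $\psi^0(z')$ are independent, and so
$$
\operatorname{Prob}\big(|\psi^0(z)-\psi^0(z')|<3Re^{-L}\big)\le6Re^{-L}\;.
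$$

Let $g=(\psi_1,\dots,\psi_m)/R$, where the $\psi_i$ are independent copies of $\psi$, and fix a minimal $\varepsilon^2$-net. Consider the event that some $\xi_a$ exceeds $R$, or that $|g(z)-g(z')|<3e^{-L}$ for two points of this finer net at distance at least $\varepsilon/2$. Its probability is at most
$$
Cme^{7d'L}e^{-L^2}+Ce^{28d'L}(6L^2e^{-L})^m\;,
$$
which is less than $1$ for large $L$. Outside this event $|g|\le1$, and $g$ has Lipschitz constant at most $16/\varepsilon$. If $\varrho(z,z')\ge\varepsilon$, passing to nearest points of the finer net gives $|g(z)-g(z')|\ge3e^{-L}-32\varepsilon\ge e^{-L}$.
\end{proof}

\section{A finite-dimensional space of trajectories}\label{trajsec}

The set $\cB$ is infinite-dimensional. In this section we replace the solutions that start in it by a finite-dimensional family of curves, at the cost of an error $O(e^{-\gamma t})$. Fix $\gamma\ge D$.

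Let $\cP_0$ be a finite partition of $\cB$ into sets of diameter at most $\varepsilon_0$. Apply Lemma \ref{coverlem} to $S(k)U$ for each $U\in\cP_k$, and pull the resulting cover back to $U$. This gives inductively partitions $\cP_k$ of $\cB$ into nonempty sets, each refining the previous one, with
\begin{equation}\label{partition}
\#\cP_k\le Ce^{d\gamma k}\;,\qquad\diam S(k)U\le\varepsilon_0e^{-\gamma k}\quad(U\in\cP_k)\;.
\end{equation}
For each $k$ and each $U\in\cP_k$ choose a point $a_k(U)\in U$.

A {\it branch} is a decreasing sequence $b=(U_k)_{k\ge0}$ with $U_k\in\cP_k$. The branches form a compact subset of the product of the finite sets $\cP_k$. We say that $u\in\cB$ {\it belongs} to $b$ if $u\in\bigcap_k\overline{U_k}$. Every $u\in\cB$ belongs to some branch. By compactness, every branch $b$ has a point $u_b$ belonging to it.

Fix a point $u_*\in V$ at distance $1$ from $\cB_0$. Given a branch $b$, put $y_{-1}(t)=u_*$ and $y_k(t)=S(t)a_k(U_k)$. Define $x_b:\bR\to V$ by $x_b(t)=u_*$ for $t\le0$, and
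\begin{equation}\label{xb}
x_b(t)=(k+1-t)\,y_{k-1}(t)+(t-k)\,y_k(t)\;,\qquad k\le t\le k+1\;,\quad k\ge0\;.
\end{equation}
By \eqref{lip} these curves are bounded and Lipschitz, uniformly in $b$. They lie in the convex set $\cB_0$ for $t\ge1$. The restriction of $x_b$ to $(-\infty,k+1]$ depends only on $U_k$. Since $y_k$ is used only for $k\le t\le k+2$, we have from \eqref{lip} and \eqref{partition} that
\begin{equation}\label{track}
\|x_b(t)-S(t)u\|\le Ce^{-\gamma t}\quad\text{for $t\ge0$, whenever $u$ belongs to $b$}\;.
\end{equation}

Write $(\tau_sx)(t)=x(t+s)$. Let $\cK$ be the set of complete trajectories in $\cA$, and regard $u_*$ also as a constant curve. We define
\begin{equation}\label{Xdef}
X=\{u_*\}\ \cup\ \{\tau_sx_b:\ s\in\bR,\ b\text{ a branch}\}\ \cup\ \cK\;,
\end{equation}
with the metric
$$
\rho(x,x')=\sup_{t\in\bR}e^{-\gamma|t|}\|x(t)-x'(t)\|\;.
$$
Convergence in $X$ is locally uniform convergence. The translations form a flow on $X$, and
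\begin{equation}\label{shiftlip}
\rho(\tau_tx,\tau_tx')\le e^{\gamma|t|}\rho(x,x')\;,\qquad\rho(\tau_tx,x)\le C|t|\;.
\end{equation}

\begin{proposition}\label{Xprop}
The space $X$ is compact, and $N(X,\varepsilon)\le C\varepsilon^{-(3d+2)}$ for $\varepsilon\le1$.
\end{proposition}

\begin{proof}
The set $\cK$ is compact by \eqref{lip} and the Arzel\`a-Ascoli theorem. Consider a sequence $\tau_{s_l}x_{b_l}$. We may assume that $b_l\to b$ and $s_l\to s\in[-\infty,\infty]$. If $s$ is finite, the sequence converges to $\tau_sx_b$. If $s=-\infty$, it converges to $u_*$. If $s=+\infty$, then by \eqref{track} it has the same locally uniform limits as the curves $t\mapsto S(t+s_l)u_{b_l}$. A subsequence of these converges to a complete trajectory in $\cB$, that is, to an element of $\cK$. Thus $X$ is compact.

Now let $k\ge1$ and $\varepsilon=e^{-\gamma k}$. Two elements of $X$ that differ by $O(\varepsilon)$ on $[-k,k]$ are at distance $O(\varepsilon)$ in $X$. We claim that every $x\in X$ is within $C\varepsilon$ of
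$$
X_k=\{\tau_sx_b:\ |s|\le2k,\ b\text{ a branch}\}\;.
$$
If $x=u_*$, or if $x=\tau_sx_b$ with $s\le-2k$, then $x$ agrees on $[-k,k]$ with any $\tau_{-2k}x_{b'}$. If $x=\tau_sx_b$ with $s\ge2k$, put $u=S(s-2k)u_b$; if $x\in\cK$, put $u=x(-2k)$. In these last two cases $u\in\cB$, and $x(t)$ is within $C\varepsilon$ of $S(t+2k)u$ for $|t|\le k$. By \eqref{track} the latter is within $C\varepsilon$ of $(\tau_{2k}x_{b'})(t)$, where $u$ belongs to $b'$. This proves the claim.

On $[-k,k]$ an element of $X_k$ is determined by $s$ and $U_{3k}$, and it is Lipschitz in $s$. Hence $N(X,C\varepsilon)\le Ck\varepsilon^{-1}\#\cP_{3k}\le C\varepsilon^{-(3d+2)}$. Intermediate values of $\varepsilon$ affect only the constant.
\end{proof}

\section{A Lipschitz vector field for the translations}\label{fieldsec}

Let $\bT^2=\bR^2/\bZ^2$ and $\alpha=(\sqrt5-1)/2$. On $Y=X\times\bT^2$ consider the flow
$$
\sigma_t(x,\theta)=\big(\tau_tx,\ \theta+\gamma t\,(1,\alpha)\big)\;.
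$$
Let $|\theta-\theta'|$ be the larger of the distances between corresponding angles, and give $Y$ the metric $\varrho=\max\{\rho(x,x'),|\theta-\theta'|\}$. This section uses only \eqref{shiftlip} and Proposition \ref{Xprop}.

\begin{proposition}\label{fieldprop}
There exist $n_0\le cd$, a continuous injection $E:Y\to\bR^{n_0}$ with Lipschitz inverse, and a globally Lipschitz vector field $F_0$ on $\bR^{n_0}$, such that
$$
\frac{d}{dt}E(\sigma_tz)=F_0(E(\sigma_tz))\qquad(z\in Y,\ t\in\bR)\;,
$$
and $F_0(p)=-p$ for all large $|p|$.
\end{proposition}

For the proof we rescale time and the metric $\rho$, so that $\gamma=1$ and $\diam Y\le1$. Then
\begin{equation}\label{sigmalip}
\varrho(\sigma_tz,\sigma_tz')\le e^{|t|}\varrho(z,z')\;,\qquad\varrho(\sigma_tz,z)\le C|t|\;,
\end{equation}
and Lemma \ref{seplem} applies to $Y$ with $d'=3d+4$ and some $m\le cd$.

\subsection{The embedding}
Put $L_j=\alpha^{-j}$. Since $\alpha^2=1-\alpha$, we can write $\alpha^j=k_j\cdot(1,\alpha)$, where the entries of $k_j\in\bZ^2$ are, up to sign, Fibonacci numbers of size at most $cL_j$. For $i\in\{0,1\}$ define $s_{j,i}(\theta)\in[-L_j/2,L_j/2)$ by
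$$
s_{j,i}(\theta)/L_j\equiv k_j\cdot\theta+i/2\pmod1\;.
$$
As a map into $\bR/L_j\bZ$, the function $s_{j,i}$ has Lipschitz constant at most $cL_j^2$, and it increases with unit speed along the flow. For each $j$ and $\theta$ there is an $i$ with $|s_{j,i}(\theta)|\le L_j/4$.

Fix smooth functions $a\ge1$ and $0\le\chi\le1$ on $\bR$ such that
$$
a(\xi)=\begin{cases}1,&|\xi|\le1/4,\\9,&|\xi|\ge1/3,\end{cases}\qquad\qquad
\chi(\xi)=\begin{cases}1,&|\xi|\le1/3,\\0,&|\xi|\ge2/5.\end{cases}
$$
The amplitude at scale $j$ is $w_j(s)=\chi(s/L_j)\exp(-L_j\,a(s/L_j))$. It satisfies
\begin{equation}\label{wbounds}
w_j+|w_j'|+|w_j''|\le Ce^{-L_j}\;,\qquad|w_j'|\le Cw_j+Ce^{-9L_j}\;.
\end{equation}

Let $j_0$ be a large integer, to be fixed below. For $j\ge j_0$ let $g_j$ be the map in Lemma \ref{seplem} with $L=L_j$. For $z=(x,\theta)$ and $s=s_{j,i}(\theta)$ define
$$
h_{j,i}(z)=g_j(\sigma_{-s}z)\;,\qquad E_{j,i}(z)=w_j(s)\,h_{j,i}(z)\;.
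$$
The snapshot $h_{j,i}$ is constant along an orbit, except when $s$ jumps from $L_j/2$ to $-L_j/2$. Near such a jump $w_j$ vanishes. Hence $E_{j,i}$ is continuous on $Y$ and smooth along orbits, with derivative
$$
\dot E_{j,i}(z)=w_j'(s)\,h_{j,i}(z)\;.
$$
We set
\begin{equation}\label{Edef}
E(z)=\bigg(e^{2\pi\sqrt{-1}\,\theta_1},\ e^{2\pi\sqrt{-1}\,\theta_2},\
\Big(\sum_{j\ge j_0,\ j\equiv r\ (\mathrm{mod}\ 7)}E_{j,i}(z)\Big)_{0\le r\le6,\ i=0,1}\bigg)\;.
\end{equation}
This is a point of $\bR^{n_0}$, $n_0=4+14m$, and we take as its norm the sum of the norms of the blocks. By \eqref{wbounds}, $E$ is continuous, and its first two derivatives along orbits exist and are bounded. The first is denoted by $\dot E$.

\subsection{Lipschitz property}
For $z=(x,\theta)$ and $z'=(x',\theta')$, write $\delta E=E(z)-E(z')$, and similarly for other functions. We abbreviate $\varrho=\varrho(z,z')$ and $\eta=|\theta-\theta'|\le\varrho$.

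\begin{lemma}\label{keylem}
If $j_0$ is large enough, there is a constant $C$ such that $\varrho+|\delta\dot E|\le C|\delta E|$ for all $z,z'\in Y$.
\end{lemma}

\begin{proof}
Moving $z'$ along its orbit for a time at most $\eta$ makes its first angle equal to that of $z$. This changes $z'$, $E(z')$ and $\dot E(z')$ by at most $C\eta\le C|\delta E|$. We may therefore assume that $\theta_1=\theta_1'$ and $z\ne z'$. In the first three steps the constants do not depend on $j_0$.

\smallskip
{\it Step 1. Upper bounds at each scale.} Fix $j$ and $i$, and put $s=s_{j,i}(\theta)$, $s'=s_{j,i}(\theta')$. We may regard $w_j$ as a smooth function on $\bR/L_j\bZ$. Since $|h_{j,i}|\le1$, \eqref{wbounds} gives
\begin{equation}\label{freeze}
|\delta E_{j,i}-w_j(s)\,\delta h_{j,i}|+|\delta\dot E_{j,i}-w_j'(s)\,\delta h_{j,i}|\le CL_j^2e^{-L_j}\eta\;.
\end{equation}
If $|s|>2L_j/5$, then $w_j(s)=w_j'(s)=0$. If $|s|\le2L_j/5$, then the distance from $s$ to $s'$ in $\bR/L_j\bZ$ either equals $|s-s'|$ or is at least $L_j/10$. In both cases
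\begin{equation}\label{ss}
|s-s'|\le CL_j^2\eta\;.
\end{equation}
By \eqref{sigmalip} we then have $\varrho(\sigma_{-s}z,\sigma_{-s'}z')\le Ce^{L_j}\varrho$, and so $|\delta h_{j,i}|\le Ce^{8L_j}\varrho$. Together with \eqref{wbounds} and \eqref{freeze} this shows that, for every value of $s$,
\begin{align}
|\delta E_{j,i}|&\le C\min\{e^{-L_j},\ e^{7L_j}\varrho\}\;,\label{upper}\\
|\delta\dot E_{j,i}|&\le C|\delta E_{j,i}|+CL_j^2e^{-L_j}\varrho\;.\label{deriv}
\end{align}

\smallskip
{\it Step 2. A lower bound at one scale.} Let $J$ be the least integer $J\ge j_0$ with $\varrho\ge e^{-6L_J}$. Choose $i$ so that $s=s_{J,i}(\theta)$ satisfies $|s|\le L_J/4$. We claim that, for large $j_0$,
\begin{equation}\label{lower}
\eta+|\delta E_{J,i}|\ge e^{-2L_J}\;.
\end{equation}
We may assume $\eta<e^{-2L_J}$. Then $|s-s'|\le1/2$ by \eqref{ss}. Let $\varrho_1=\varrho(\sigma_{-s}z,\sigma_{-s'}z')$. The first angles of these two points differ by $s-s'$, so $|s-s'|\le\varrho_1$. Hence
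$$
e^{-6L_J}\le\varrho\le e^{L_J/4}\varrho(\sigma_{-s}z,\sigma_{-s}z')\le e^{L_J/4}(\varrho_1+C|s-s'|)\le Ce^{L_J/4}\varrho_1\;.
$$
For large $j_0$ this gives $\varrho_1\ge e^{-7L_J}$, and therefore $|\delta h_{J,i}|\ge e^{-L_J}$. Now $w_J(s)=e^{-L_J}$, and the right-hand side of \eqref{freeze} is at most $\eta$. This proves \eqref{lower}.

\smallskip
{\it Step 3. There is no cancellation in \eqref{Edef}.} Put
$$
\Sigma=\eta+\sum_{j\ge j_0}\sum_i|\delta E_{j,i}|\;,\qquad
\Sigma'=\sum_{j\ge j_0,\ |j-J|\ge4}\ \sum_i|\delta E_{j,i}|\;.
$$
By \eqref{upper} and $\alpha^{-4}>6$, the indices $j\ge J+4$ contribute at most $Ce^{-6L_J}$ to $\Sigma'$. Indices $j\le J-4$ occur only if $J>j_0$. In that case the minimality of $J$ gives
\begin{equation}\label{minimal}
\varrho<e^{-6\alpha L_J}\;,
\end{equation}
and by \eqref{upper} these indices contribute at most $Ce^{(7\alpha^4-6\alpha)L_J}\le Ce^{-5L_J/2}$. We now fix $j_0$ so large that \eqref{lower} holds and $\Sigma'\le\frac14e^{-2L_J}$. Then $\Sigma'\le\Sigma/4$. The indices $j$ with $|j-J|\le3$ lie in distinct residue classes modulo $7$, so
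$$
|\delta E|\ge\Sigma-2\Sigma'\ge\Sigma/2\;.
$$

\smallskip
{\it Step 4. Conclusion.} If $J>j_0$, then $\varrho\le e^{-2L_J}\le\Sigma$ by \eqref{minimal} and \eqref{lower}. If $J=j_0$, then $\varrho\le1\le e^{2L_{j_0}}\Sigma$. Thus $\varrho\le C\Sigma$. Summing \eqref{deriv}, we get $|\delta\dot E|\le C\Sigma+C\varrho\le C\Sigma$. The lemma follows from Step 3.
\end{proof}

By Lemma \ref{keylem}, $E$ is injective, and both $E^{-1}$ and $\dot E\circ E^{-1}$ are Lipschitz on the compact set $E(Y)$. Define $F_0=\dot E\circ E^{-1}$ on $E(Y)$ and $F_0(p)=-p$ outside a large ball. Extending each component to a Lipschitz function on $\bR^{n_0}$ completes the proof of Proposition \ref{fieldprop}.

\section{The inertial form}\label{formsec}

We return to the original time scale. The compact set $Z=E(Y)$ is invariant, forward and backward in time, under the flow of $F_0$. The map $E(x,\theta)\mapsto x(0)$ is Lipschitz on $Z$. By Kirszbraun's theorem, followed by projection onto a large ball of $V$, it extends to a bounded Lipschitz map $\Psi:\bR^{n_0}\to V$. Thus
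\begin{equation}\label{readout}
\Psi\big(E(\sigma_t(x,\theta))\big)=x(t)\;,\qquad x\in X\;,\ t\in\bR\;.
\end{equation}

The solutions of $dp/dt=F_0(p)$ that do not lie in $Z$ need not be related to the NSE. We detect them with one more variable $\zeta$. Let $\Lambda$ be the Lipschitz constant of $F_0$, let $M=\Lambda+1$, and put
$$
\beta(p)=\min\big\{1,\ \dist(p,Z)+\dist_V(\Psi(p),\cB_0)\big\}\;.
$$
The {\it inertial form} is the following system for $q=(p,\zeta)\in\bR^n$, $n=n_0+1$:
\begin{equation}\label{IF}
\frac{dp}{dt}=F_0(p)\;,\qquad\frac{d\zeta}{dt}=M\min\big\{|\zeta|+\beta(p),\ 2-\zeta\big\}\;.
\end{equation}
With $\kappa(\zeta)=\min\{1,\max\{0,\zeta\}\}$, the lifting map is
\begin{equation}\label{Phidef}
\Phi(p,\zeta)=(1-\kappa(\zeta))\,\Psi(p)+\kappa(\zeta)\,\bar u\;.
\end{equation}

\begin{theorem}\label{main}
Let $f\in H$ and $\gamma>0$, and let $D$ be as in \eqref{Ddef}. There exist an integer $n\le c(\gamma+D)$, a globally Lipschitz equation $dq/dt=F(q)$ in $\bR^n$ that has an absorbing ball, and a bounded Lipschitz map $\Phi:\bR^n\to V$, with the following properties.
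\begin{enumerate}
\item For every $u_0\in H$ there is a solution $q$ of the ODE such that
$$
\|S(t)u_0-\Phi(q(t))\|\le Ce^{-\gamma t}\;,\qquad t\ge1\;.
$$
The constant is uniform for $u_0$ in bounded subsets of $H$.
\item For every solution $q$ of the ODE there is a solution $u$ of \eqref{NSE}, defined for all large $t$, such that $\|u(t)-\Phi(q(t))\|=O(e^{-\gamma t})$ as $t\to\infty$.
\item The bounded complete orbits of the ODE that lie in the half-space $\{q_n\le0\}$ fill a set homeomorphic to $\cA\times\bT^2$. On this set the flow is the product of $S(t)$ with a linear flow, and $\Phi$ is the projection onto $\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\gamma$ by $\gamma+D$, we may assume $\gamma\ge D$. We take \eqref{IF} and \eqref{Phidef}, so that $n\le cd\le c\gamma$. The Lipschitz properties are clear. Since $0\le\beta\le1$, we have
\begin{equation}\label{zeta}
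\frac{d\zeta}{dt}=-M\zeta+M\beta(p)\quad\text{for }\zeta\le0\;,
\end{equation}
while $d\zeta/dt\ge M\min\{\zeta,2-\zeta\}$ for $0\le\zeta\le2$, and $d\zeta/dt=M(2-\zeta)$ for $\zeta\ge2$. As $F_0(p)=-p$ for large $|p|$, there is an absorbing ball.

To prove (i), suppose first that $u_0\in\cB$, and let $u_0$ belong to the branch $b$. Take $p(t)=E(\sigma_t(x_b,0))$, and let $\zeta$ solve the second equation in \eqref{IF} with $\zeta(1)=0$. For $t\ge1$ we have $x_b(t)\in\cB_0$, hence $\beta(p(t))=0$ and $\zeta(t)=0$. For $t\le1$ we have $\zeta(t)\le0$, because $\zeta$ is nondecreasing while $\zeta\le2$. Therefore $\Phi(q(t))=x_b(t)$ for all $t$, and \eqref{track} is the required estimate. A bounded subset of $H$ enters $\cB$ at some uniform time $t_0$. We apply the preceding to $S(t_0)u_0$ and translate $q$ by $t_0$. For $1\le t\le t_0$ both $S(t)u_0$ and $\Phi$ are bounded in $V$.

To prove (ii), suppose first that $\zeta(t)>0$ for some $t$. Then $\zeta(t)\to2$, so that $\Phi(q(t))$ equals the steady solution $\bar u$ for all large $t$. Otherwise \eqref{zeta} holds for all $t$, and integrating it gives
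\begin{equation}\label{betaint}
M\int_0^\infty e^{Mt}\beta(p(t))\,dt\le|\zeta(0)|\;.
\end{equation}
Since $Z$ is invariant backward in time, $\dist(p(t),Z)\ge e^{-\Lambda t}\dist(p(0),Z)$ for $t\ge0$. As $M>\Lambda$, \eqref{betaint} forces $p(0)\in Z$. By \eqref{readout}, $\Phi(q(t))=x(t)$ for some $x\in X$. The curve $x$ is not the constant $u_*$, since then $\beta(p(t))\equiv1$. So either $x\in\cK$ is itself a solution of \eqref{NSE}, or $x=\tau_sx_b$. In the latter case we take $u(t)=S(t+s)u_b$ and use \eqref{track}.

To prove (iii), consider a bounded complete orbit with $\zeta\le0$. By \eqref{zeta}, $|\zeta(t)|\le e^{-M(t-t')}|\zeta(t')|$ for $t'\le t$. Letting $t'\to-\infty$, we find $\zeta\equiv0$, and then $\beta(p(t))\equiv0$. Thus $p(0)=E(x,\theta)$, where $x(t)\in\cB_0$ for all $t$. By \eqref{Xdef} this means $x\in\cK$. Conversely, every point of $E(\cK\times\bT^2)\times\{0\}$ lies on such an orbit. Finally, $x\mapsto x(0)$ is a homeomorphism of $\cK$ onto $\cA$, because $\cK$ is compact and each $S(t)$ is injective.
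\end{proof}

\begin{remark}\label{limits}
The equivalence in Theorem \ref{main} is between individual solutions, and in two respects it is weaker than the one provided by an inertial manifold. First, the point $q(0)$ in (i) encodes the branch of $u_0$, and we make no claim that it depends continuously on $u_0$. Second, stability is not preserved: all solutions that leave the half-space $\{\zeta\le0\}$ end by representing the same steady state $\bar u$. Accordingly, the constant in (ii) is not claimed to be uniform, and the global attractor of \eqref{IF} is larger than the set in (iii).
\end{remark}

\section{Lower bounds for the dimension}\label{lowersec}

By Theorem \ref{main} (iii), $\cA$ is a Lipschitz image of a bounded subset of $\bR^n$, so $n$ is at least the fractal dimension of $\cA$. Liu \cite{Liu} found forces with arbitrarily large $G$ for which this dimension is at least $cG^{2/3}$. The dependence of $n$ on $G$ is therefore optimal up to the logarithm. We now show that the dependence on $\gamma$ is optimal for every force.

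\begin{proposition}\label{lowerprop}
For each $f\in H$ there is a $\gamma_0$ such that the following holds for $\gamma\ge\gamma_0$. Let $\Phi:\bR^n\to V$ be Lipschitz, and suppose that for every solution $u$ of \eqref{NSE} there is a bounded function $q:[0,\infty)\to\bR^n$ satisfying \eqref{intro}. Then $n\ge\gamma/14$.
\end{proposition}

\begin{proof}
Let $\mathcal L=A+B(\bar u,\cdot)+B(\cdot,\bar u)$. The number of eigenvalues of $A$ below $r$ is asymptotic to $\pi r$, and $(\mathcal L-A)A^{-1}$ is compact. By Keldysh's theorem \cite[Chapter V, Sections 10--11]{GK}, the eigenvalues of $\mathcal L$, counted with algebraic multiplicity, have the same asymptotics, and their arguments tend to zero. Let $H_\gamma$ be the real spectral subspace of $\mathcal L$ for the eigenvalues with real part in $[2\gamma/5,\gamma/2]$. For large $\gamma$ its dimension $k$ is at least $\gamma/4$.

Choose $\gamma'\in[7\gamma/10,3\gamma/4]$ that is not the real part of an eigenvalue. For every small $\xi\in H_\gamma$ there is a solution of \eqref{NSE} of the form
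$$
u_\xi(t)=\bar u+e^{-t\mathcal L}\xi+y(t)\;,\qquad\sup_{t\ge0}e^{\gamma't}\|y(t)\|<\infty\;.
$$
Indeed, $y$ must satisfy $dy/dt+\mathcal Ly=-B(v,v)$ with $v=e^{-t\mathcal L}\xi+y$. The map $B:V\times V\to D(A^{-1/4})$ is bounded, the operator $\mathcal L-\gamma'$ has an exponential dichotomy, and $\|e^{-t\mathcal L}\xi\|^2\le Ce^{-\gamma't}\|\xi\|^2$ because $\gamma'<4\gamma/5$. Hence the Lyapunov-Perron integral equation \cite[Section 5.2]{He} is a contraction on a small ball in the displayed norm.

For an integer $l$, let $\Xi_l$ be the set of those $\xi\in H_\gamma$ for which $\bar u+e^{-t\mathcal L}\xi$ is within $le^{-\gamma't}$ of $\Phi(\{|q|\le l\})$ for all $t\ge l$. By hypothesis these sets cover a neighborhood of $0$, so one of them has positive outer measure in $H_\gamma$. For that $l$, the set $e^{-t\mathcal L}\Xi_l$ is covered by $Ce^{n\gamma't}$ sets of diameter at most $Ce^{-\gamma't}$. The determinant of $e^{t\mathcal L}$ on $H_\gamma$ is at most $e^{k\gamma t/2}$. Thus the outer measure of $\Xi_l$ is at most
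$$
C\exp\big(t\,[(n-k)\gamma'+k\gamma/2]\big)\qquad\text{for all }t\ge l\;.
$$
It follows that $n\ge k(1-\gamma/(2\gamma'))\ge2k/7\ge\gamma/14$.
\end{proof}

\section{No-slip boundary conditions}\label{noslipsec}

Periodicity entered the proof of Theorem \ref{main} only through the facts listed in Section \ref{prelimsec} and the estimate \eqref{volume}. Consider now \eqref{NSE} in a smooth bounded planar domain with no-slip boundary conditions, in units for which the viscosity and the first Stokes eigenvalue equal $1$.

We work in the norm of $H$. Let $\cB_0=\{|u|\le\bar G\}$, and let $\cB$ be the closure of $S(2)\cB_0$ in $H$. Then $\cB$ is compact, positively invariant and absorbing, \eqref{lip} holds in the norm $|\cdot|$, and $S(1)$ is uniformly differentiable on $\cB$. Backward uniqueness and the existence of a steady state hold as before \cite{CF,T}. The energy inequality replaces \eqref{intAu} by $\int_0^1\|u\|^2dt\le2\bar G^2$.

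Let $v_1,\dots,v_m\in V$ be orthonormal in $H$, and put $T=\sum\|v_i\|^2\ge cm^2$. By the Lieb-Thirring inequality \cite[Chapter VI, Section 3.1]{T}, the trace of the linearized operator on their span is at most
$$
-T+c\|u\|T^{1/2}\le-\frac T2+c\|u\|^2\;,
$$
where the constants now depend on the shape of the domain. So \eqref{volume} holds with $D=\bar G$. Lemma \ref{coverlem} and Sections \ref{trajsec}--\ref{formsec} then apply without change, and we obtain the following.

\begin{theorem}
For no-slip boundary conditions in a smooth bounded planar domain, and for every $f\in H$ and $\gamma>0$, the conclusions of Theorem \ref{main} hold with $V$ replaced by $H$ and with $n\le c(1+\gamma+G)$. The constant $c$ depends only on the shape of the domain.
\end{theorem}

\end{document}
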